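\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Boundary slopes of almost all alternating knots]{Every rational number is a boundary slope of almost all alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each rational number is a boundary slope of all but an exponentially small proportion of the prime alternating knots with $n$ crossings. We also realize every finite set of rationals on an alternating closed $3$-braid, and all rationals of height at most $H$ on an explicit alternating $3$-bridge knot with $O(\log H)$ crossings.
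\end{abstract}

\maketitle

\section{Introduction}

The boundary slopes of $2$-bridge knots~\cite{HT} and the finite boundary slopes of alternating Montesinos knots~\cite{HO} are even integers. Hatcher and Oertel asked whether all alternating knots behave this way. Counterexamples were found by Kabaya (see~\cite{IMS}) and by Dunfield and Garoufalidis~\cite{DG}. Ishikawa, Mattman, and Shimokawa~\cite{IMS} then gave two families of alternating knots that realize every denominator, and posed the problem of realizing every rational number.

In this paper, we show that a given rational number is a boundary slope of almost every prime alternating knot. The \emph{height} of a reduced fraction $p/q$ is $\max(|p|,|q|)$. Throughout, $C$ denotes a large absolute constant, not always the same one.

\begin{thm}\label{thm:generic}
Let $H\ge2$ and $n\ge3$. Apart from a proportion at most $Cn\exp(-n/H^C)$, the prime alternating knots with crossing number $n$ have every rational of height at most $H$ as a boundary slope.
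\end{thm}

\begin{cor}\label{cor:main}
Each rational number is a boundary slope of all but an exponentially small proportion of the prime alternating knots with crossing number $n$. There is a $\delta>0$ such that the proportion having every rational of height at most $n^\delta$ as a boundary slope tends to $1$.
\end{cor}

For a slope that is not an even integer, the exceptional proportion cannot decay faster than exponentially. Indeed, $2$-bridge knots are exceptions, and there are at most $C^n$ knots in all.

We also solve the problem at the least possible braid index and bridge number. The \emph{capped closure} of a $4$-braid is formed by closing the first two strands as in a closed braid, and joining the third strand to the fourth at the top and at the bottom. Put
\[
\alpha=(\sigma_1^5\sigma_2^{-1}\sigma_1\sigma_2^{-5})^6,\qquad
\beta=(\sigma_3^5\sigma_2^{-1}\sigma_3\sigma_2^{-5})^6 .
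\]
For $e\ge0$ even, $m\ge1$, and $\ell\ge0$, let $K(e,m,\ell)$ be the capped closure of
\[
\sigma_1^{5+e}\sigma_2^{-5}(\alpha^m\beta^m)^\ell\alpha^m .
\]
Note that $K(e,m,0)$ is a closed $3$-braid. We write $K_\ell=K(0,1,\ell)$.

\begin{thm}\label{thm:braid}
Every finite set of rationals is contained in the set of boundary slopes of a hyperbolic alternating knot $K(e,m,0)$ of braid index three.
\end{thm}

\begin{thm}\label{thm:bridge}
Let $H\ge2$ and $\ell\ge C\log H$. Then $K_\ell$ is a hyperbolic alternating $3$-bridge knot with $144\ell+82$ crossings, and every rational of height at most $H$ is one of its boundary slopes.
\end{thm}

According to~\cite{IMS}, unpublished work of Matsuda realizes each rational on a closed $3$-braid, with no requirement that it be alternating. The denominators in~\cite{IMS} grow linearly with the crossing number. The logarithm in Theorem~\ref{thm:bridge} is of optimal order, since a knot with $n$ crossings has at most $C^n$ boundary slopes: its exterior has a triangulation with $O(n)$ tetrahedra and one boundary vertex, and then every boundary slope is that of a vertex normal surface~\cite{JS}.

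We construct representations over $\mathbb C((t))$ directly from the braid. As in Kabaya's method~\cite{Kabaya}, we solve the equations to leading order and use a nonzero determinant to obtain an exact solution. Each twist region contributes a root of unity, as in Ohtsuki's work on $2$-bridge knots~\cite{Oh}. We transfer the slopes to other knots by a tangle sum (compare~\cite{IMS2}) and conclude with a pattern theorem in the style of Kesten~\cite{Ke}. For a fixed pattern in alternating knots, such a theorem is due to Chapman~\cite{Ch}; see~\cite{ST} for the enumeration of alternating links. We prove the quantitative version that we need.

We do not know whether the range $n^\delta$ in Corollary~\ref{cor:main} is optimal.

\begin{problem}
Is there a $\delta>0$ such that almost all prime alternating knots with crossing number $n$ have every rational of height at most $\exp(\delta n)$ as a boundary slope?
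\end{problem}

Section~\ref{sec:col} sets up the method. Sections~\ref{sec:braid}, \ref{sec:bridge}, and~\ref{sec:generic} contain the proofs of Theorems~\ref{thm:braid}, \ref{thm:bridge}, and~\ref{thm:generic}.

\section{Colorings by matrices}\label{sec:col}

\subsection{Reading off the slope}
Fix a positive integer $D$. For $f\in\mathbb C((t))$ put $\deg f=-\operatorname{ord}_t(f)/D$. Let $M=t^{-D}$ and $\tau=M+M^{-1}$.

We use the tree of $\mathrm{SL}_2(\mathbb C((t)))$, with edges of length $1/D$; see~\cite{Se}. A basis of $\mathbb C((t))^2$ determines a vertex, and a line determines an end. A matrix with an eigenvalue of degree $k>0$ translates its axis by $2k$ toward the corresponding eigenline. Suppose that $\tr x=\tau$ and that $x/M$ has entries in $\mathbb C[[t]]$ in some basis. Then the vertex of that basis lies on the axis of $x$, and the forward and backward directions there are the image and kernel of $x/M$ modulo $t$.

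Let $\mathfrak m,\mathfrak l$ be the meridian and preferred longitude of a knot. By Culler--Shalen theory (\cite{CS}, \cite[\S1.3]{CGLS}), if the knot group acts on this tree so that $\mathfrak m$ has no fixed point and $\mathfrak m^p\mathfrak l^q$ has one, then $p/q$ is a boundary slope.

We read diagrams upward. A \emph{coloring} assigns to the strands matrices of determinant $1$ and trace $\tau$ such that $\sigma_j$ acts by
\[
(x_j,x_{j+1})\mapsto(x_jx_{j+1}x_j^{-1},x_j),
\]
and the two strands at a maximum or minimum have inverse colors. This is a representation of the knot group: the meridian of a strand maps to its color if the knot runs upward, and to the inverse otherwise.

Choose a \emph{mark} on the axis of each color, allowing the choice to change at finitely many places. When a strand passes under a crossing, its color is conjugated by a matrix, and we carry the old mark by that matrix. A \emph{jump} is the signed distance from the old mark to the new one, measured in the direction in which the color translates. Let $S$ be the sum of all jumps and $w$ the writhe.

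A jump is unchanged if we both read downward and invert the color. So the blackboard longitude translates the axis of $\mathfrak m$ by $-S$, and $\mathfrak l$ translates it by $-S-2w$. Therefore
\begin{equation}\label{eq:slope}
w+S/2\quad\text{is a boundary slope.}
\end{equation}

A full twist on strands whose colors have product $P$ conjugates each color $x$ by $P$. It carries the mark by $Px^{-1}$, because in the free group the conjugator is $P$ times a power of $x$ and has exponent sum zero in $x$.

\begin{lem}\label{lem:twist}
Let adjacent strands have colors $x,y$, and let $E=xy$.
\begin{enumerate}
\item If $E=\diag(\lambda,\lambda^{-1})$ with $\lambda^2\ne1$, then $\lambda$ determines the diagonal of $x$. A positive half twist multiplies the upper right and lower left entries of $x$ by $-\lambda$ and $-\lambda^{-1}$.
\item If $E$ fixes a vertex $p$ on both axes, then $p$ lies on both axes after a half twist of sign $\pm$. Using $p$ as the mark throughout, the jump is $\pm2$.
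\end{enumerate}
\end{lem}

\begin{proof}
For (1), we have $\tr x=\tr(x^{-1}E)=\tau$, and the new left color is $y'=xyx^{-1}=E(\tau-x)$. For (2), we have $y'(xp)=Ep=p$. The negative twist is similar.
\end{proof}

\subsection{The local model}
Let $\mathcal A$ be a ring $\mathbb C[z_i^{\pm1},\lambda_B^{\pm1},(\lambda_B^2-1)^{-1}]$ in finitely many indeterminates $z_i,\lambda_B$. We compute in $\mathcal A((t))$. We write $\equiv$ for congruence modulo $t$ in $\mathcal A[[t]]$, and $f\sim g$ for $f/g\equiv1$. Statements about the tree refer to any substitution $\mathcal A\to\mathbb C[[t]]$.

Let $Z=zt^{-Dk}$, where $k>1$ and $Dk\in\mathbb Z$. Let $P=\diag(Z,Z^{-1})$ and $a=\lambda+\lambda^{-1}$. The matrices $E$ of determinant $1$ with $\tr E=a$ and $\tr(E^{-1}P)=\tau$ are
\[
E(a,s)=\mat{a-d}{-u/s}{s}{d},\qquad d=\frac{\tau-a/Z}{Z-1/Z}\sim\frac MZ,\qquad u=1-d(a-d)\sim1,
\]
with $s$ a unit. The \emph{frame} of $(E,P)$ is the basis $(e_1,se_2)$, which the pair determines up to a scalar. In this frame $E\equiv\smat a{-1}10$, so $E$ fixes the corresponding vertex $p_E$.

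We give $p_E$ the coordinate $\deg s$ on the axis of $P$. The end $(v_1,v_2)$ branches off this axis at $\deg(v_2/v_1)$, and $P$ translates by $-2k$. The eigenvectors of $E^{-1}P$ for $M^{\pm1}$ satisfy $v_2/v_1\sim-sZM^{\mp1}$, and $PE^{-1}=P(E^{-1}P)P^{-1}$. Thus the axes of $E^{-1}P$ and $PE^{-1}$ meet the axis of $P$ in the intervals
\begin{equation}\label{eq:axes}
\deg s+k+[-1,1]\qquad\text{and}\qquad \deg s-k+[-1,1],
\end{equation}
respectively, and both run in the negative direction.

Now let $L=E(a,s)$ and $R=E(a',s')$, and put $r=Zs/s'$ and $X=RP^{-1}L$. In the frames of $L$ and $R$, respectively,
\begin{equation}\label{eq:frames}
RP^{-1}=\mat{(a'-d')/Z}{-u'r}{1/r}{d'Z},\qquad
P^{-1}L=\mat{(a-d)/Z}{-u/r}{r}{dZ}.
\end{equation}
Hence
\[
\tr X=-u'r-u/r+Zdd'+(a-d)(a'-d')/Z,
\]
where the last two terms have degree less than $1$. Let $Y$ be $M$ or an element of the same form as $Z$. By Hensel's lemma, the equation $\tr X=Y+Y^{-1}$ has exactly two solutions,
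\[
r\sim-Y^{1-2\varepsilon},\qquad\varepsilon\in\{0,1\}.
\]
We then say that $(L,P,R)$, or any conjugate triple, has \emph{type} $(Y,\varepsilon)$. Given $a,a',Z$, the type determines the triple up to conjugacy.

\begin{lem}\label{lem:node}
Let $(L,P,R)$ have type $(M,\varepsilon)$. The matrices $(x_1,x_2,x_3)=(PR^{-1},X,L^{-1}P)$ have trace $\tau$ and satisfy $x_1x_2=L$, $x_2x_3=R$, and $x_1x_2x_3=P$. Moreover:
\begin{enumerate}
\item $x_1/M\equiv U_{-\varepsilon}$ in the frame of $L$, and $x_2/M\equiv U_\varepsilon$ in the frame of $R$, where
\[
U_{-1}=\mat1010,\qquad U_0=\mat1{-1}00,\qquad U_1=\mat0{a'-1}01 .
\]
\item If the marks on the three axes change from the projections of $p_L$ to the projections of $p_R$, the jumps sum to $1-k+\varepsilon(2k-4)$.
\end{enumerate}
\end{lem}

\begin{proof}
The identities are immediate. Part (1) follows from~\eqref{eq:frames}, using $x_1=\tau-RP^{-1}$ and $dZ\sim d'Z\sim M$.

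The coordinate of $p_R$ exceeds that of $p_L$ by $k-1+2\varepsilon$. By~\eqref{eq:axes}, the jumps for $x_1$ and $x_3$ are both $-2\varepsilon$. By (1), the axis of $x_2=x_1^{-1}L$ contains $p_L$ and $p_R$. At $p_R$ the direction toward $p_L$ is $e_1$, which spans the image of $U_0$ and the kernel of $U_1$. So the jump for $x_2$ is $1-k$ if $\varepsilon=0$ and $k+1$ if $\varepsilon=1$.
\end{proof}

In its frame, $E(a,s)$ has an eigenbasis congruent to $(\lambda,1),(\lambda^{-1},1)$. Let $h(x)$ be the upper right entry of $x$ in that basis. With $a'=a$ in $U_1$, multiplication gives
\begin{equation}\label{eq:phase}
h(U_\phi)\equiv-\frac{(-\lambda)^\phi}{1+\lambda}\qquad(\phi=-1,0,1).
\end{equation}

\begin{lem}\label{lem:switch}
Let $(L,P,R)$ have type $(Y,0)$ with $\deg Y>1$. Then $(R,X,L)$ has type $(Z,0)$. The frames of $(L,X)$ and $(R,X)$ differ from those of $(L,P)$ and $(R,P)$ by matrices congruent to $I$.
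\end{lem}

\begin{proof}
We have $\tr(L^{-1}X)=\tr(R^{-1}X)=\tau$. By~\eqref{eq:frames}, $X/Y\equiv\diag(1,0)$ in both old frames. So a change of basis congruent to $I$ diagonalizes $X$ and makes the lower left entry of $L$, or of $R$, equal to $1$.

Since $LX^{-1}R=P$, the new triple has type $(Z,\varepsilon)$ for some $\varepsilon$. If $\varepsilon=1$, then~\eqref{eq:frames} for the new triple gives $P/Z\equiv\smat0a01$ in the frame of $(L,X)$. But $P/Z\equiv\diag(1,0)$ there.
\end{proof}

\section{Proof of Theorem~\ref{thm:braid}}\label{sec:braid}

In this section, we find a formula for boundary slopes of $K(e,m,\ell)$. The case $\ell=0$ gives Theorem~\ref{thm:braid}.

\subsection{The diagram of $K(e,m,\ell)$}\label{sec:diagram}
The braids $\alpha$ and $\beta$ are pure, so the capped closure is a knot. Each commutes with its displayed sixth root, which permutes its three strands cyclically. The three linking numbers are therefore equal, and they vanish since the exponent sum is zero. So the writhe is $e$.

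The diagram is alternating and has three maxima. Shade the region $O$ to the left of the first strand. In the Tait graph, the $\sigma_2$ crossings form a cycle through the region $O'$ to the right of the fourth strand. The $\sigma_3$ crossings are chords from $O'$ to other vertices of the cycle, and the $\sigma_1$ crossings join $O$ to several of its vertices. This graph is loopless and $2$-connected, so the diagram is reduced and prime.

If the knot has a non-integral rational boundary slope, it is neither a torus knot nor a $2$-bridge knot~\cite{HT}. It then has bridge number three, and it is hyperbolic by~\cite{Me}.

\subsection{Boundary slopes of $K(e,m,\ell)$}

\begin{prop}\label{prop:slopes}
Let $N=2\ell+1$, and let $b_i,c_i$ $(1\le i\le N)$ be integers of absolute value at most $m$. Suppose that the system
\begin{equation}\label{eq:system}
k_{i+1}-k_{i-1}=2(-1)^{i-1}(c_ik_i-b_i)\quad(1\le i\le N),\qquad k_0=k_{N+1}=1
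\end{equation}
has a unique solution, and that $k_1,\dots,k_N>1$. Then $K(e,m,\ell)$ has a coloring that gives the boundary slope
\[
2e+\frac{k_N-k_1}2+\sum_{i=1}^N\bigl(b_i(k_i-2)-3c_i\bigr).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
Let $a,q\ge1$ and $j\ne0$ be integers. Take $\ell=0$, $c_1=qj$, and $b_1=(3q+a)j$. Then $k_1=3+a/q$, so for all large $m$ the knot $K(e,m,0)$ has the slope
\[
2e+c_1(k_1-3)(k_1+1)=2e+\frac{j\,a(a+4q)}q .
\]

Let the given slopes be $p_i/q_i$, and include $1/2$ among them. Choose $a_i\ge1$ successively so that $d_i=a_i(a_i+4q_i)$ is prime to $2q_i$ and to the earlier $d$'s. This excludes one residue of $a_i$ modulo $2$, and at most two residues modulo each of finitely many odd primes, so it is possible. By the Chinese remainder theorem, there are arbitrarily large even $e$ with $2eq_i\equiv p_i\pmod{d_i}$ for all $i$. For such a large $e$, the nonzero integer $j=(p_i-2eq_i)/d_i$ gives the slope $p_i/q_i$. The remaining claims follow from Section~\ref{sec:diagram}.
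\end{proof}

We now turn to Proposition~\ref{prop:slopes}. Call the $N$ factors $\alpha^m,\beta^m$ \emph{blocks}. A block involves three strands, and we write $\Delta$ for their half twist. A \emph{box} $B$ is a power of a generator, with exponent $n_B$. We will rewrite block $i$ as an even number of boxes followed by $\Delta^{2c_i}$. The boxes will alternate between the two generators and end with a power of $\sigma_2$.

The level just below each box of block $i$ is a \emph{node} of block $i$. There are also two \emph{extra nodes}. One lies just above the first box $B_0=\sigma_1^{5+e}$ and is associated with block $1$. The other is the top of the braid; it is associated with block $N$ and regarded as lying below $B_0$.

At a node, one adjacent box twists the left two strands of the node's block, and the other twists the right two. The node is \emph{positive} if the left box is the lower one, and \emph{negative} otherwise. Each node will have a label $\varepsilon\in\{0,1\}$, with $\varepsilon=0$ at the extra nodes. At that node, the left box has \emph{phase} $-\varepsilon$ and the right box has phase $\varepsilon$. Put
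\[
\nu_B=n_B+(\text{phase at the node below }B)-(\text{phase at the node above }B).
\]

\begin{lem}\label{lem:rewrite}
The blocks can be rewritten and labeled so that the signed sum of the labels in block $i$ is $b_i$, and $|\nu_B|\ge3$ for every box.
\end{lem}

\begin{proof}
Let $V=\sigma_j^5\sigma_2^{-1}\sigma_j\sigma_2^{-5}$, where $j=1$ or $3$. Since $\Delta=\sigma_j\sigma_2\sigma_j=\sigma_2\sigma_j\sigma_2$ exchanges the two generators,
\[
V=\sigma_j^6\sigma_2^2\sigma_j^{-5}\Delta^{-1}=\sigma_j^5\sigma_2^{-2}\sigma_j^{-6}\Delta .
\]
So for any $\delta,\delta'\in\{\pm1\}$,
\[
V^2=\sigma_j^*\,\sigma_2^{2\delta}\,\sigma_j^*\,\sigma_2^*\,\sigma_j^{2\delta'}\,\sigma_2^*\,\Delta^{2c},\qquad 2c=-\delta-\delta',
\]
where each starred exponent has absolute value at least $5$.

A box with $|n_B|\ge5$ has $|\nu_B|\ge3$ for any labels. Label the two nodes next to the box of exponent $2\delta$ so that $\nu_B=3\delta$. Whether the box is left or right, these labels have signed sum $\delta$. Do the same for $\delta'$. The other two nodes have opposite signs and may be labeled freely. If $b$ is the signed sum of all six labels, then $c$ and $b+2c$ can thus be chosen independently in $\{-1,0,1\}$. A block consists of $3m$ copies of $V^2$, and $\Delta^2$ is central in it. Since $|c_i|,|b_i+2c_i|\le3m$, the lemma follows.
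\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slopes}]
Use the diagram of Lemma~\ref{lem:rewrite}, which still has writhe $e$. Let $D$ be a common denominator of the $k_i$. Put $Z_i=z_it^{-Dk_i}$ and $Z_0=Z_{N+1}=M$. For each box put $a_B=\lambda_B+\lambda_B^{-1}$.

\emph{One equation for each block.}
In block $i$, take $P_i=\diag(Z_i,Z_i^{-1})$ and $G_i=E(a_{B_0},1)$. Define matrices $E_i^\pm=E(a_B,s_i^\pm)$, where $B$ is the box preceding the block for $E_i^-$ and the last box of the block for $E_i^+$. We require that the triple
\[
(G_i,P_i,E_i^\pm)\ \text{ for $i$ odd},\qquad (E_i^\pm,P_i,G_i)\ \text{ for $i$ even}
\]
have type $(Z_{i\pm1},0)$. Thus
\begin{equation}\label{eq:s}
s_i^\pm\sim(-Z_i/Z_{i\pm1})^{(-1)^{i-1}} .
\end{equation}

Starting from $E_i^-$, assign matrices $E(a_B,s)$ to the successive boxes so that, at each node, the left matrix, $P_i$, and the right matrix form a triple of type $(M,\varepsilon)$. Up to $\sim$, a node of sign $\pm$ multiplies $s$ by $(-Z_iM^{2\varepsilon-1})^{\pm1}$, and the two signs occur equally often. The factor $\Delta^{2c_i}$ conjugates the last matrix by $P_i^{c_i}$, which multiplies $s$ by $Z_i^{-2c_i}$. We require the result to be $E_i^+$. This is an equation $\Psi_i=1$, where
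\[
\Psi_i\sim M^{2b_i}Z_i^{-2c_i}(Z_{i+1}/Z_{i-1})^{(-1)^{i-1}}
=z_i^{-2c_i}(z_{i+1}/z_{i-1})^{(-1)^{i-1}} .
\]
Here we have used~\eqref{eq:system} and put $z_0=z_{N+1}=1$.

\emph{One equation for each box.}
Suppose that all $\Psi_i=1$. By Lemma~\ref{lem:switch}, we can conjugate the data of the successive blocks so that all $G_i$ equal one matrix $G$, and $E_i^+=E_{i+1}^-$. Writing $E$ for this common matrix, the two adjacent blocks then satisfy
\begin{equation}\label{eq:glue}
P_{\rm even}=EP_{\rm odd}^{-1}G .
\end{equation}
At each node, color the three strands of its block as in Lemma~\ref{lem:node}. Color the remaining strand by $P_i^{-1}G$ if $i$ is odd, and by $GP_i^{-1}$ if $i$ is even. At the extra nodes $x_3x_4=1$, as the caps require.

The two strands that avoid a box $B\ne B_0$ have matching colors below and above it, after allowing for the full twists. This is clear within a block, and follows from~\eqref{eq:glue} between blocks. For every box, the two strands that enter it have the same product below and above. Let $x^-$ and $x^+$ be their left colors at the lower and upper nodes. By Lemma~\ref{lem:twist}, we obtain a coloring provided that
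\[
(-\lambda_B)^{n_B}h(x^-)=h(x^+)\ne0\qquad\text{for all }B.
\]

Lemma~\ref{lem:node} gives $x^-$ and $x^+$ in frames that differ by a matrix congruent to $I$. This matrix is $I$ within a block, a matrix from Lemma~\ref{lem:switch} between blocks, and a product of such matrices for $B_0$. It is defined over $\mathcal A[[t]]$ whether or not the equations $\Psi_i=1$ hold. By~\eqref{eq:phase}, our condition is therefore an equation $\Phi_B=1$, with
\[
\Phi_B\in\mathcal A[[t]],\qquad\Phi_B\equiv(-\lambda_B)^{\nu_B}.
\]

\emph{Solving the equations.}
Modulo $t$, a solution is $z_i=1$ and $-\lambda_B=\exp(2\pi\sqrt{-1}/\nu_B)$. Here $\lambda_B^2\ne1$ because $|\nu_B|\ge3$. The Jacobian at this point is block diagonal. The part for the $\Phi_B$ is diagonal and invertible, and the part for the $\Psi_i$ is the matrix of~\eqref{eq:system}, up to the signs of its rows. Hensel's lemma gives an exact solution with $z_i,\lambda_B\in\mathbb C[[t]]$, and hence a coloring.

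\emph{The slope.}
At the level of a box with matrix $E$, mark all four axes by the projections of $p_E$. By Lemma~\ref{lem:switch}, the vertices $p_G$ and $p_{E_i^+}=p_{E_{i+1}^-}$ do not depend on the block used to define them. In particular, the marks agree along the closing arcs and caps.

By Lemma~\ref{lem:twist}, the boxes contribute $2\sum n_B=2e-12\sum c_i$ to $S$. A full twist gives a jump of $2$ on each of its three strands, so the full twists contribute $6\sum c_i$. By Lemma~\ref{lem:node}, on the three strands of a block, the nodes contribute $b_i(2k_i-4)$. The extra nodes contribute $(1-k_1)-(1-k_N)$.

On the remaining strand of block $i$, the jumps telescope. By~\eqref{eq:axes} and~\eqref{eq:s}, the vertices $p_G$ and $p_{E_i^\pm}$ all project to the same point of its axis, namely the point with coordinate $(-1)^{i-1}(k_i-1)$. So this strand contributes zero. Now apply~\eqref{eq:slope}.
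\end{proof}

\section{Proof of Theorem~\ref{thm:bridge}}\label{sec:bridge}

In this section, we read~\eqref{eq:system} as a walk in the plane. For integers $b,c$ with $|b|+|c|\le1$, define two \emph{moves} on a point $(x,y)$:
\begin{align*}
\text{odd move:}\quad& y\mapsto y+2(cx-b), &&\text{with \emph{gain} } b(x-2)-3c,\\
\text{even move:}\quad& x\mapsto x-2(cy-b), &&\text{with gain } b(y-2)-3c.
\end{align*}
Each move is a shear or a translation, and undoing it cancels its gain. A \emph{loop} is a sequence of moves that returns a point to itself and keeps it in the quadrant $x,y>1$.

\begin{prop}\label{prop:loop}
Let $p/q$ have height at most $H$, where $H\ge2$. There is a loop of length $O(\log H)$ and total gain $p/q$, based at a point $(x_0,3)$, whose linear part has nonzero lower left entry.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
Translate $(x_0,1)$ to $(x_0,3)$, follow the loop, and translate back. Insert trivial moves in between to obtain $2\ell+1$ moves that are alternately odd and even. Let $(b_i,c_i)$ describe the $i$th move, and let $k_i$ be the $x$ coordinate at that move if $i$ is odd and the $y$ coordinate if $i$ is even. Then~\eqref{eq:system} holds, $k_1,\dots,k_N>1$, and $k_1=k_N$. The condition on the linear part says that the homogeneous system has only the zero solution. So Proposition~\ref{prop:slopes} gives the slope $p/q$. Since $1/2$ is among these slopes, Section~\ref{sec:diagram} completes the proof.
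\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loop}]
Let $\omega$ be the determinant of two vectors. A move $v\mapsto v'=Av+\xi$ has $\xi\in2\mathbb Z^2$ and gain $\frac12\omega(\xi,v')-2b-3c$. For a sequence of moves, write the composite of the first $i$ as $v\mapsto g_i(v+\eta_i)$, so that $\eta_i-\eta_{i-1}=g_i^{-1}\xi_i\in2\mathbb Z^2$. Let $g$ and $\eta$ be the final values. Since $g_i$ preserves $\omega$, the total gain starting from $v$ is
\begin{equation}\label{eq:gain}
\tfrac12\omega(\eta,v)+(\text{an integer independent of }v).
\end{equation}

\emph{The gain modulo $4$.}
Put $Q=4q$ and $v_0=(3+1/Q,3)$, and choose $p'\equiv p\pmod Q$ with $1\le p'\le Q$. Let $\Gamma$ be generated by the shears $\smat1201$ and $\smat1021$. The Cayley graphs of the reductions of $\Gamma$ modulo all positive integers form a family of expanders, and so have logarithmic diameter. This follows from Selberg's theorem, and is also a special case of the main theorem of~\cite{BV}. So some product $g$ of $O(\log Q)$ shears satisfies
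\[
g\equiv\mat10{2Qp'}1\pmod{4Q^2}.
\]

Apply these shears to $v_0$, keeping the point in $[3,5)^2$ between them. To do so, increase the affected coordinate by $10$ before each shear, and translate it back into $[3,5)$ afterward. Since $gv_0-v_0\in2\mathbb Z^2$, this is a loop. Its length and gain are $O(\log Q)$. The second coordinate of $\eta=g^{-1}v_0-v_0$ is congruent to $-2p'$ modulo $2Q$. By~\eqref{eq:gain}, the gain lies in $p'/Q+\mathbb Z$.

Repeating this loop four times gives the gain $p/q+4j$, where $j$ is an integer with $|j|=O(H)$. The lower left entry of $g^4$ is $g_{21}\tr(g)\tr(g^2)$. It is nonzero because both traces are congruent to $2$ modulo $4$.

\emph{Removing $4j$.}
It suffices to find, for $j\ge1$, a loop at $v_0$ with linear part $I$, gain $-4j$, and length $O(\log(j+1))$. Reversing it handles negative $j$.

The matrix $\Lambda=\smat5221$ is the product of the two shears above. The upper left entries $f_i$ of $\Lambda^{-i}$ are $1,1,5,29,\dots$, with $f_{i+1}=6f_i-f_{i-1}$. So we can write $j=\sum_{i=0}^sd_if_i$ with $0\le d_i\le5$ and $s=O(\log(j+1))$. Let $\Theta$ be the following sequence: translate by $(2d_0,0)$, apply $\Lambda$, translate by $(2d_1,0)$, and so on up to $(2d_s,0)$; then apply $\Lambda^{-s}$. Its composite is translation by a vector $\eta$ with first coordinate $2j$. By~\eqref{eq:gain}, the commutator of $\Theta$ with translation by $(0,2)$ has gain $-\omega(\eta,(0,2))=-4j$, from any starting point.

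Along this commutator, each $g_i$ is a nonnegative matrix with diagonal entries at least $1$, and $|\eta_i|\le C^{s+1}$. So it stays in the quadrant if both coordinates of the starting point exceed $C^{s+1}+1$. We reach such a point from $v_0$ by applying $\Lambda$ a further $O(s+1)$ times, and we return by undoing these moves.
\end{proof}

\section{Proof of Theorem~\ref{thm:generic}}\label{sec:generic}

In this section, we find a tangle that forces the slopes of Theorem~\ref{thm:bridge} on every knot containing it. We then show that almost every prime alternating knot contains it.

\subsection{A tangle that forces the slopes}
Let $J$ be the tangle obtained from $K_\ell$ by removing the two arcs that close the first two strands. Let $T_\ell$ be the horizontal tangle sum of the vertical $2$-braid $\sigma^3$, the tangle $J$, and the vertical $2$-braid $\sigma^6$. It has no closed components. One string joins its two left ends, and the other joins its two right ends.

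\begin{lem}\label{lem:force}
Let $H\ge2$ and $\ell\ge C\log H$. A knot that contains $T_\ell$ has every rational of height at most $H$ as a boundary slope.
\end{lem}

\begin{proof}
Take a coloring of $K_\ell$ from Proposition~\ref{prop:slopes}, with slope $r$. Let $x_1,x_2$ be the colors of the closing arcs. Since $\tr(x_1x_2)=a_{B_0}$ is neither $2$ nor $M^2+M^{-2}$, they have no common eigenvector.

Orient the given knot. Let $\delta_1=1$ if it runs upward at the left ends of $T_\ell$, and $\delta_1=-1$ otherwise. Define $\delta_2$ likewise on the right. The conditions
\[
\tr z=\tau,\qquad\tr(zx_1^{-\delta_1})=\tr(zx_2^{-\delta_2})=1
\]
define a line of matrices in the direction of the invertible matrix $x_1x_2-x_2x_1$. After adjoining $\sqrt t$ if necessary, we can choose $z$ on this line with $\det z=1$.

Send every oriented meridian outside $T_\ell$ to $z$, and keep the coloring of $J$. The two $2$-braids then have colors $(z^{\delta_1},x_1^{-1})$ and $(x_2^{-1},z^{\delta_2})$ at both ends. Each pair has product $E$ of trace $1$, so $\sigma^3$ fixes it by Lemma~\ref{lem:twist}. We have therefore colored the knot.

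Use a single mark outside $T_\ell$, and equal marks at the top and bottom of each summand. A crossing of sign $\pm$ outside $T_\ell$ has jump $\mp2$, so it contributes nothing to $w+S/2$. The tangle $J$ is oriented as in $K_\ell$, up to reversal, and contributes $r$. On either pair, $\sigma^6$ carries a strand of color $x$ by $E^3x^{-3}=-x^{-3}$. Its jumps thus sum to $12$, and those of $\sigma^3$ sum to $6$. The two $2$-braids have writhes $3$ and $\pm6$. So the slope is $r+\kappa$, where $\kappa\in\{6,18\}$ does not depend on $r$. By Section~\ref{sec:bridge}, we may take $r$ to be any rational of height at most $19H$.
\end{proof}

\subsection{Counting knots that avoid a tangle}
Reduced prime alternating diagrams correspond to loopless $2$-connected plane graphs, their Tait graphs. The diagram is a knot exactly when the number of spanning trees is odd. These diagrams realize the crossing number, and any two for the same knot are related by flypes~\cite{MT}. We count mirror images separately, which changes proportions by at most a factor of $2$.

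A \emph{network} is obtained from such a graph by deleting an edge, whose ends become the \emph{terminals}. It represents an alternating tangle. We call it \emph{odd} if the original graph represents a knot. For example, a double edge and a fourfold edge are odd.

\begin{prop}\label{prop:pattern}
Let $\mathcal N$ be an odd network with $2s+4$ edges, where $s\ge1$. Among prime alternating knots with crossing number $n$, the proportion that do not contain the tangle of $\mathcal N$ is at most $Cn\exp(-n/C^s)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The network of $T_\ell$ consists of three parts in series: a triple edge, the Tait graph of $K_\ell$ with terminals $O$ and $O'$, and a sixfold edge. Add one more edge in series. The result has $144\ell+92$ edges. It is odd, because its two strings still join the left ends to each other and the right ends to each other. Apply Proposition~\ref{prop:pattern} and Lemma~\ref{lem:force} with $\ell=\lceil C\log H\rceil$.
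\end{proof}

To prove Proposition~\ref{prop:pattern}, we must control flypes. Fix for each knot a twist-reduced diagram, which exists by flyping~\cite{La}. In such a diagram, two edges of the Tait graph lie in the same twist region exactly when they are parallel or form an edge cut. Flypes preserve this relation between edges.

\begin{lem}\label{lem:sym}
For a hyperbolic alternating knot with $n$ crossings, the sequences of flypes from its chosen diagram to itself induce at most $Cn$ permutations of the twist regions.
\end{lem}

\begin{proof}
Let $\Sigma$ be the double branched cover. In the Goeritz presentation, $H_1(\Sigma)$ is the group of integer combinations of vertices with sum zero, modulo the image of the graph Laplacian. At the crossing of an edge $uv$, each of the two crossing circles lifts to curves in the class $\pm(u-v)$. A flype is an isotopy that carries at least one crossing circle of each crossing to a crossing circle of the corresponding crossing.

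The volume of the knot is $O(n)$~\cite{La}, and volumes of hyperbolic $3$-orbifolds have a positive lower bound. So the symmetry group of the knot has order $O(n)$. It therefore suffices to show that the class $\pm(u-v)$ determines the twist region.

Let $uv$ and $u'v'$ be distinct edges such that $u-v-u'+v'$ is the Laplacian of an integer function $f$. If $f$ is constant, the edges are parallel. Otherwise, sum the Laplacian over the set $A$ where $f$ is largest. The sum is at least the number of edges leaving $A$, which is at least $2$. It is also at most $2$. Hence $u,v'\in A$ and $v,u'\notin A$, and our two edges form a cut.
\end{proof}

Let $W(\mathcal N)$ be the network obtained from the complete graph on four vertices by deleting one edge and replacing an adjacent edge by $\mathcal N$. A copy of $W(\mathcal N)$ attached to the rest of a Tait graph only at its terminals is a \emph{bubble} with \emph{core} $\mathcal N$. A bubble is \emph{standard} if its core is a fourfold edge.

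Suppose that $\mathcal N$ has $a$ spanning trees and $b$ spanning forests with two components separating the terminals. The corresponding numbers for $W(\mathcal N)$ are $5a+3b$ and $3a+5b$. If $\mathcal N$ is odd, then $a+b$ is odd, so both numbers are odd. Exchanging edges and bubbles with odd cores therefore takes prime alternating knots to prime alternating knots.

The complete graph of a bubble is a $3$-connected piece in Tutte's decomposition of the Tait graph~\cite{Tu}. So no $2$-separation crosses the boundary of the bubble or of its core. Thus two bubbles are edge-disjoint, are nested, or cover the graph, and there are fewer bubbles than edges. Also, a flype takes place inside the core or outside the bubble, possibly turning the rest over. A sequence of flypes therefore carries bubbles to bubbles. It remains a sequence of flypes when we replace disjoint bubbles by edges or by standard bubbles.

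\begin{proof}[Proof of Proposition~\ref{prop:pattern}]
Let $a_n$ be the number of prime alternating knots with crossing number $n$. We may assume that $n$ is large.

\emph{Step 1: the growth rate exists.}
Take knots with $m$ and $n$ crossings, and delete an edge from each Tait graph. Use the resulting networks as cores of bubbles replacing two edges of a triangle. The new knot has $m+n+7$ crossings. A suitable pair of bubbles in its chosen diagram recovers the original knots, so
\[
a_ma_n\le(m+n+7)^2a_{m+n+7}.
\]
Also $a_n\le C^n$, by counting plane graphs. Fekete's lemma with a logarithmic error term~\cite{dBE} shows that $\gamma=\lim a_n^{1/n}$ exists. The count of $2$-bridge knots~\cite{ES} gives $\gamma\ge2$.

\emph{Step 2: most knots have many standard bubbles.}
There are at most $C^j\binom nj$ diagrams with $j$ twist regions. So for a small $\theta>0$, the knots with at most $\theta n$ twist regions form an exponentially small proportion. Discard them. The remaining knots are hyperbolic~\cite{Me}.

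Put $\epsilon=\theta/(8\gamma^7)$ and $k=\lfloor\epsilon n\rfloor$. Let $\mathcal B$ be the set of remaining knots with at most $k$ standard bubbles. For each of them, fix one edge in each twist region, and replace $k$ of these edges by standard bubbles. There are at least $(\theta/\epsilon)^k$ choices. Each gives a knot with $n+7k$ crossings and at most $2k$ standard bubbles.

We bound the number of times a given knot arises. Flypes carry the inserted bubbles to a set of standard bubbles in its chosen diagram, and there are at most $4^k$ such sets. If two constructions give the same set, then undoing the insertions gives a sequence of flypes between the original diagrams that matches the selected edges. The original knots then agree, and Lemma~\ref{lem:sym} leaves at most $Cn$ selections. Hence
\[
|\mathcal B|\,(8\gamma^7)^k\le Cn\,4^ka_{n+7k}=(4\gamma^7)^k\,a_n\exp(o(n)).
\]
So $\mathcal B$ is an exponentially small proportion, and we discard it too. Neither discarded set depends on $\mathcal N$.

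\emph{Step 3: exchanging cores.}
Let $\mathcal C$ be the set of remaining knots that do not contain the tangle of $\mathcal N$. Each has more than $\epsilon n$ standard bubbles. Now put
\[
k=\bigl\lfloor(\epsilon/4)^{s+1}n/3\bigr\rfloor .
\]
We may assume that $k\ge1$, since otherwise the asserted bound is trivial. Then $k(s+1)\le\epsilon n/2$ and $2s+8<n/2$.

Replace the cores of $k$ standard bubbles by $\mathcal N$, and the cores of $ks$ others by double edges. This preserves the crossing number, and there are at least
\[
\frac{(\epsilon n/2)^{k+ks}}{k!\,(ks)!}
\]
choices. In the new diagram, call a bubble \emph{special} if it has $2s+8$ edges and its tangle is homeomorphic to that of $W(\mathcal N)$, preserving orientation. Flypes preserve this property. Special bubbles are pairwise edge-disjoint. Each contains a modified bubble, since the original knot lies in $\mathcal C$. So there are at most $k+ks$ of them.

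As in Step 2, a given knot thus arises at most $Cn\,2^{k+ks}\,n^{ks}/(ks)!$ times. It follows that
\[
\frac{|\mathcal C|}{a_n}\le Cn\,(4/\epsilon)^{k(s+1)}\,\frac{k!}{n^k}\le Cn\,3^{-k}.
\]
Adding the discarded knots gives the proposition.
\end{proof}

\end{document}
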